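# A direct proof that the Hilbert square of a genus 16 K3 surface is a Debarre–Voisin fourfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng proved that the Hilbert square of a general K3 surface of genus 16 is the Debarre–Voisin variety of an explicit trivector. That proof obtains some trivector from Oberdieck's Gromov–Witten computation, identifies its tautological bundle by O'Grady's theory of modular sheaves, and then compares the two trivectors. We give a proof that uses neither theory. It works with the explicit trivector alone, using stable bundles on K3 surfaces and one Chern class computation on $\mathbb P^2$.

## 1. Introduction

We work over $\mathbb C$. For a 10-dimensional space $V$ and $t\in\wedge^3V^*$, the Debarre–Voisin variety $DV(t)\subset \mathrm{Gr}(6,V)$ is the scheme of subspaces $U$ with $t|_U=0$.

Let $(S,h)$ be a general polarized K3 surface of genus 16, so $h^2=30$. Let $F$ be the stable bundle with Mukai vector $(2,h,8)$. It is generated by the 10-dimensional space $W=H^0(F)$ [Mu3]. Put
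$$V=\ker\big(S^2W\to H^0(S^2F)\big),\qquad Q_4=\ker\big(S^2(F^{[2]})\to (S^2F)^{[2]}\big).$$
Thus $V$ is the space of quadrics on $W^*$ that vanish on all the planes $F_p^*$, $p\in S$. The bundle $Q_4$ on $S^{[2]}$ was introduced in [DHOV, §8]. It has rank 4 and determinant $L=2h-7\delta$, where $2\delta$ is the Hilbert–Chow divisor. At a reduced subscheme $\{p,u\}$, the natural map $V\otimes\mathcal O\to Q_4$ is the restriction of bilinear forms $V\to F_p\otimes F_u$.

Han [Ha] showed that $\dim V=10$. Applying a construction of Han to the Fourier–Mukai partner of $S$, Meng [Me] defined a trivector $t_1\in\wedge^3V^*$, recalled in §2.

**Theorem.** *For general $(S,h)$, the map $V\otimes\mathcal O\to Q_4$ is surjective, and the induced morphism $S^{[2]}\to\mathrm{Gr}(6,V)$ is an isomorphism onto the scheme $DV(t_1)$.*

**Previous work.** Whether $S^{[2]}$ is a Debarre–Voisin variety was left open in [DHOV]. Oberdieck's Gromov–Witten computation [Ob] shows that $S^{[2]}\cong DV(t)$ for some unspecified $t$. The Theorem is due to Meng [Me, Theorems 1.5 and 6.4], whose proof is the only one I know. It starts from Oberdieck's $t$. It identifies the quotient bundle of $DV(t)$ with $Q_4$ by O'Grady's uniqueness theorem for modular bundles [OG], and its sections by a Borel–Weil–Bott computation. It then shows that $t$ is proportional to $t_1$, using a ruled divisor in $S^{[2]}$ and Han's results on the Peskine variety and the kernel of $\wedge^2V\to V^*$.

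**What is new.** The contribution of this paper is a direct proof, in three steps.

1. $DV(t_1)$ is a smooth fourfold, because a singular point would produce a bundle on $\mathbb P^2$ with impossible Chern classes (§4).
2. $t_1$ vanishes on $\ker(V\to F_p\otimes F_u)$ for general $p,u$ (§5).
3. The resulting rational map $S^{[2]}\dashrightarrow DV(t_1)$ is an isomorphism, by Riemann–Roch (§6).

Oberdieck's existence statement and the global generation of $Q_4$ become consequences. No result of [Me], [Ob] or [OG] is assumed, and the Peskine variety does not appear. From [Ha] we use only the facts (H1)–(H3) below, which make up the construction of the trivector and which the earlier proof also needs. Han verifies some of them with Macaulay2. Nothing else here uses a computer.

## 2. The trivector

All our objects can be constructed in families over an irreducible variety dominating the moduli space, and the conclusion of the Theorem is a constructible condition. So we may assume that $S$ is very general. In particular $\operatorname{Pic}S=\mathbb Zh$.

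A sheaf with Mukai vector $(r,kh,s)$ is said to have *vector* $(r,k,s)$, *degree* $k$ and slope $k/r$. Its Euler characteristic is $r+s$, and the Euler pairing is $rs'+r's-30kk'$. "Stable" means slope stable. A stable sheaf satisfies Mukai's inequality
$$rs\le 15k^2+1.\tag{1}$$
We use the following standard facts freely.

- A torsion-free sheaf of degree 1 is stable if and only if its subsheaves of smaller rank have degree $\le0$. Equivalently, its nonzero torsion-free quotients have positive degree.
- A saturated subsheaf of a bundle is a bundle. If $\mathcal A$ is a stable bundle, a saturated subsheaf of $\mathcal A\otimes\mathbb C^n$ of the same slope has the form $\mathcal A\otimes(\text{subspace})$.
- A globally generated torsion-free sheaf of degree $\le0$ is trivial. So is a locally free subsheaf of degree $\ge0$ of a trivial bundle.

### Han's construction

The following facts are [Ha, Theorem 2.3.2, Corollaries 2.4.1 and 3.3.4, Lemmas 3.3.2–3.3.3, Propositions 3.4.1–3.4.2].

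**(H1)** We have $\dim V=10$, and the quadratic evaluation map $W^*\to V^*$ is dominant.

**(H2)** There are a bundle $G$ with vector $(4,1,4)$ and an exact sequence
$$0\to G\otimes F^*\to V\otimes\mathcal O\to\Omega_S(h)\to0\tag{2}$$
inducing $V=H^0(\Omega_S(h))$. For $0\ne x\in F_p^*$, the quadrics of $V$ singular at $x$ form the subspace $G_p\otimes x$.

**(H3)** The space $\Gamma=H^0(G)$ has dimension 8 and generates $G$. The map $\Gamma\to V\otimes W$ given by (2) identifies it with the linear syzygies $\ker(V\otimes W\to S^3W)$. The kernel of $\wedge^2\Gamma\to H^0(\wedge^2G)$ is spanned by a nondegenerate element $\omega=\sum_{i=1}^4 e_i\wedge \bar e_i$.

By (H3) the kernel of $\Gamma\otimes\mathcal O\to G$ is $G^*$. So $H^0(G^*)=0$, the bundle $G$ has no trivial quotient, and $G$ is stable. Since $\chi(\Omega_S(h))=10$ and $H^0(T_S(-h))=0$, (H2) gives $H^1(T_S(-h))=0$. The dual of (2) then gives
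$$V^*=\operatorname{Hom}(G,F).$$

For a bundle $\mathcal A$ and maps $\alpha,\beta:G\to\mathcal A$, put
$$\alpha*\beta=\sum_i(\alpha e_i\cdot\beta\bar e_i-\alpha\bar e_i\cdot\beta e_i)\ \in\ \ker\big(S^2H^0(\mathcal A)\to H^0(S^2\mathcal A)\big).$$
For $\mathcal A=F$ this lies in $V$. Han's trivector is $t_2(\alpha,\beta,\gamma)=\langle\alpha*\beta,\gamma\rangle$.

This form is alternating. It is clearly skew in $\alpha,\beta$. If $\alpha$ is evaluation at $z\in W^*$, the syzygy relations say that $\alpha\Gamma$ vanishes at $z$, so $t_2(\alpha,\beta,\alpha)=0$. Such $\alpha$ are dense by (H1).

### The dual surface

We use two results of Mukai.

- The moduli space $S'=M_S(3,h,5)$ is a K3 surface with a polarization $h'$ of genus 16, and $S=M_{S'}(3,h',5)$. There is a bundle $\mathcal E$ on $S\times S'$ such that $E_{p'}=\mathcal E^*|_{S\times p'}$ and $E'_p=\mathcal E|_{p\times S'}$ are the two universal families [Mu2, Theorem 1.2].
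- A simple rigid bundle on a K3 surface of Picard number one is Gieseker stable [Mu1, Proposition 3.14]. It is therefore stable if its rank and degree are coprime.

The surface $S'$ is also very general, and primes denote the objects attached to it. The kernel $\mathcal E$ defines an equivalence $\Phi:D^b(S)\to D^b(S')$ with $\Phi(\mathbb C_p)=E'_p$ and $\Phi(E_{p'})=\mathbb C_{p'}[-2]$.

**Lemma 1** (compare [Me, §3]). *$\Phi(F)=G'$ and $\Phi(G)=F'[-2]$.*

*Proof.* Let $E=E_{p'}$. Stability gives $\operatorname{Hom}(F,E)=0$. For $\operatorname{Ext}^1$ we argue as in [Yo]. An extension of $F$ by $E$ has vector $(5,2,13)$, so it is not stable by (1). It therefore has a stable saturated subsheaf of rank $\le4$ and slope $\ge2/5$, hence of slope $\ge1/2$. This subsheaf maps isomorphically to $F$ and splits the extension.

By Serre duality and base change, $\Phi(F)$ is a bundle with fibres $\operatorname{Hom}(E,F)$, of dimension $\chi(E,F)=4$. It is simple and rigid. Its vector $(4,k,s)$ satisfies $4s=15k^2+1$ and $20+3s-30k=\chi(F,\mathbb C_p)=2$, so it equals $(4,1,4)$. Thus $\Phi(F)$ and $G'$ are stable of the same slope with Euler pairing 2, and so they are isomorphic. The second formula follows by exchanging $S$ and $S'$. ∎

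Serre duality and $\Phi$ now give Meng's identification
$$V=\operatorname{Ext}^2(F,G)=\operatorname{Hom}(G',F')=V'^*.\tag{3}$$
By definition $t_1$ is $t_2'$ under (3), that is,
$$t_1(a,b,-)=a*b\in V'\subset S^2W'\qquad(a,b\in\operatorname{Hom}(G',F')).\tag{4}$$

Call a subspace $A\subset V$ *null* if $t_1(A,A,V)=0$. A *pencil* is a 2-dimensional subspace. Call the pencils $g\otimes F_p^*\subset V$, for $0\ne g\in G_p$, *special*.

By functoriality of Serre duality, the inclusion $G_p\otimes F_p^*\to V$ is the composition map $\operatorname{Ext}^2(\mathbb C_p,G)\otimes\operatorname{Hom}(F,\mathbb C_p)\to\operatorname{Ext}^2(F,G)$. So under (3) the special pencils are exactly the subspaces
$$g\circ\operatorname{Hom}(G',E'_p),\qquad 0\ne g\in\operatorname{Hom}(E'_p,F').\tag{5}$$

## 3. Three lemmas on stable bundles

Write $M_{\mathcal A}=\ker(H^0(\mathcal A)\otimes\mathcal O\to\mathcal A)$. The first lemma is the usual argument of Lazarsfeld [La] and Mukai. The first two lemmas hold on both $S$ and $S'$.

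**Lemma 2.** *Let $\mathcal A$ be a stable bundle with vector $(r,1,s)$.*

(a) *Any $n$ independent sections generate a subsheaf of rank $\min(n,r)$. If $n>r$, they generate $\mathcal A$ outside a finite set.*

(b) *If $3\le r\le6$, then $h^0(\mathcal A)\le8$.*

(c) *If $(r,s)=(3,5)$ or $(5,3)$, then $h^0(\mathcal A)=8$, the bundle $\mathcal A$ is globally generated, and $M_{\mathcal A}$ is stable.*

*Proof.* If the subsheaf generated has degree $\le0$, it is trivial of rank $n$. Otherwise it has rank $r$ and degree 1 by stability. This gives (a).

Suppose $n=h^0(\mathcal A)>r$, and let $\ell$ be the length of the cokernel of the evaluation map. The bundle $M_{\mathcal A}$ lies in a trivial bundle and has no sections, so all its nonzero subsheaves have negative degree. Its vector is $(n-r,-1,n-s+\ell)$, so it is stable. Since $H^2(\mathcal A)=0$, we have $n\ge r+s$. Now (1) gives $(n-r)(r+\ell)\le16$, which implies (b) and (c). ∎

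**Lemma 3.** *Let $\mathcal A$ be a stable bundle of degree 1 and rank $r\le3$. Every nonzero map $G\to\mathcal A$ is surjective outside a finite set. For a pencil $\Pi\subset\operatorname{Hom}(G,\mathcal A)$, the kernel $K$ of $G\otimes\Pi\to\mathcal A$ is a bundle of rank $8-r$ and degree 1. Its subsheaves have degree $\le1$, and those of rank $\le4$ have degree $\le0$.*

*Proof.* The image of a nonzero map has positive degree, so it has rank $r$ and degree 1. Subsheaves of $K$ have slope $\le1/4$. One of rank 4 and degree 1 would have saturation $G\otimes a$ with $0\neq a\in\Pi$. This cannot lie in $K$. ∎

The next statement appears in [Me, §§7.1 and 8.4], where it rests on a computer calculation.

**Lemma 4.** *Special pencils are null.*

*Proof.* Let $E=E'_p$. For $f_1,f_2:G'\to E$ and $g:E\to F'$ we have $gf_1*gf_2=(S^2g)(f_1*f_2)$. By (4) and (5), it suffices to show that $S^2H^0(E)\to H^0(S^2E)$ is injective.

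By Lemma 1, $\operatorname{Hom}(G',E)=F_p^*$ and $\operatorname{Ext}^1(G',E)=0$. The kernel $K$ of $G'\otimes F_p^*\to E$ is stable by Lemma 3. Its vector is $(5,1,3+\ell)$, where $\ell$ is the length of the cokernel, so $\ell=0$ by (1). By Lemma 2(c), the sequence $0\to K\to G'^{\oplus2}\to E\to0$ has globally generated terms and is exact on sections. The snake lemma gives
$$0\to M_K\to (G'^*)^{\oplus2}\to M_E\to0.$$
Tensoring with $E$, we see that $H^1(M_E\otimes E)$ injects into $H^2(M_K\otimes E)=\operatorname{Hom}(E,M_K^*)^*$. This space has dimension $\le1$, because $E$ and $M_K^*$ are stable of slope $1/3$.

So the cokernel of $H^0(E)^{\otimes2}\to H^0(E^{\otimes 2})$ has dimension $\le1$, and the same holds for its direct summand $S^2H^0(E)\to H^0(S^2E)$. The source of this map has dimension 36. Since $\operatorname{ch}(S^2E)=(6,4h',25)$ and $H^2(S^2E)=0$, the target has dimension at least $\chi(S^2E)=37$. Hence the map is injective. ∎

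## 4. Smoothness of $DV(t_1)$

In this section elements of $V$ act as maps $\Gamma'\to W'$ through (3).

**Lemma 5.**

(a) *If $0\ne a\in V$, then $\dim a\Gamma'\ge6$.*

(b) *For a pencil $\Pi\subset V$ we have $\dim\Pi\Gamma'\ge7$, and $\dim\Pi\Gamma'\ge8$ unless $\Pi$ is special.*

(c) *A 3-dimensional subspace $A\subset V$ contains only finitely many special pencils.*

*Proof.* (a) The kernel of $a:G'\to F'$ has rank 2, so it has at most two independent sections by Lemma 2(a).

(b) Let $K=\ker(G'\otimes\Pi\to F')$, so that $\dim\Pi\Gamma'=16-h^0(K)$. If $K$ is stable, then $h^0(K)\le8$ by Lemma 2(b).

Otherwise Lemma 3 gives a stable saturated subsheaf $K_5\subset K$ with vector $(5,1,s)$. The quotient $K/K_5$ has rank 1 and degree 0, so $h^0(K)\le8+1$. The torsion-free sheaf $(G'\otimes\Pi)/K_5$ has vector $(3,1,8-s)$. It is stable, since its nonzero torsion-free quotients have positive degree. Applying (1) to both sheaves gives $s=3$. So $G'\otimes\Pi\to F'$ factors through some $E'_p$, and $\Pi$ is special by (5).

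(c) Consider the map $\psi:G\to F\otimes V/A$ on $S$ given by (2). We have $g\otimes F_p^*\subset A$ exactly when $g\in\ker\psi_p$. Since $\dim A=3$, each $\ker\psi_p$ has dimension $\le1$. It suffices to show that $\psi_p$ is injective for all but finitely many $p$.

If $\psi_p$ is never injective, the kernels form a line bundle $\mathcal O(kh)$, and $F^*(kh)$ is a corank one subbundle of $A\otimes\mathcal O$. Its Chern classes then satisfy $c_2=c_1^2\in30\mathbb Z$. But $c_2(F^*(kh))=9+30(k^2-k)$.

So $\psi$ is generically injective. If it degenerates along a curve, the saturation of its image has rank 4 and degree $\ge2$. It then equals $F\otimes V_0$ for some 2-dimensional $V_0\subset V/A$. A nonzero linear form on $V/A$ killing $V_0$ would induce the zero map $G\to F$. This contradicts $V^*=\operatorname{Hom}(G,F)$. ∎

**Proposition 6.** *No 3-dimensional subspace $A\subset V$ is null.*

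*Proof.* Suppose that $A$ is null. Let $\mathcal S$ be the tautological rank 2 bundle on $\mathbb P^2=\mathrm{Gr}(2,A)$, and put $\mathcal H=\Gamma'\otimes\mathcal S$. The skew forms on the two factors give $\mathcal H$ a nondegenerate symmetric form with values in $\det\mathcal S=\mathcal O(-1)$. Consider the multiplication map and its adjoint:
$$W'^*\otimes\mathcal O(-1)\xrightarrow{\ m^\dagger\ }\mathcal H\xrightarrow{\ m\ }W'\otimes\mathcal O .$$
At $\Pi=\langle a,b\rangle$, the composite is the symmetric tensor $a*b$ up to a scalar, so it vanishes. Thus the image of $m^\dagger$ at $\Pi$ is isotropic, of dimension $\dim\Pi\Gamma'$. By Lemma 5 this dimension is at least 7 everywhere and equals 8 outside a finite set. Where it is 8, the image equals $\ker m$.

The sheaf $\ker m$ is an isotropic subbundle of rank 8 on all of $\mathbb P^2$. Indeed, on a small ball around an exceptional point, $\operatorname{im}m^\dagger$ contains an isotropic subbundle $\mathcal I$ of rank 7. The bundle $\mathcal I^\perp/\mathcal I$ is a sum of two isotropic line bundles, so $\mathcal I$ lies in exactly two isotropic subbundles of rank 8. One of them agrees with $\ker m$ on the punctured ball, and hence on the ball.

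We obtain an exact sequence of bundles
$$0\to\mathcal C^*(-1)\to\mathcal H\to\mathcal C\to0,\qquad \mathcal C=\mathcal H/\ker m.$$
Put $d=c_1(\mathcal C^*)$ and $c=c_2(\mathcal C^*)$. Since $\operatorname{ch}_2(\mathcal H)=-4$, the sequence gives $(d^2-2c)-d+4=-4$, that is, $2c=d^2-d+8$.

The map $\mathcal C\to W'\otimes\mathcal O$ is injective on fibres outside a finite set. So $\mathcal C^*$ is generated by sections outside a finite set, and is therefore nef. Hence $d\ge0$ and the Segre number $d^2-c$ is nonnegative. This gives $d^2+d\ge8$, so $d\ge3$.

Now restrict to the line of pencils containing a fixed $a\ne0$. There $\mathcal C$ is a quotient of $\mathcal H=\mathcal O^8\oplus\mathcal O(-1)^8$, where $\mathcal O^8=\Gamma'\otimes a$. By Lemma 5(a), the image of $\mathcal O^8$ has rank $\ge6$. So $\mathcal C$ splits on this line as $\bigoplus_{i=1}^8\mathcal O(b_i)$, with all $b_i\ge-1$ and at least six $b_i\ge0$. Thus $d\le2$, a contradiction. ∎

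**Corollary 7.** *$DV(t_1)$ is smooth of dimension 4 at every point.*

*Proof.* This implication is known (see [BS]), and we recall the argument. Suppose the differential $\operatorname{Hom}(U,V/U)\to\wedge^3U^*$ of the equations is not surjective at $U\in DV(t_1)$. Then some nonzero $\eta\in\wedge^3U$ satisfies $t_1(\iota_\xi\eta,-)=0$ for all $\xi\in U^*$. In a suitable basis $u_1,\dots,u_6$, the element $\eta$ is one of
$$u_{123},\qquad u_{123}+u_{456},\qquad u_{124}+u_{135}+u_{236},\qquad u_{123}+u_{145}.$$
In the first three cases $\langle u_1,u_2,u_3\rangle$ is null.

In the last case, put $U_0=\langle u_2,\dots,u_5\rangle$, so that $t_1(u_1,U_0,V)=0$. The kernel of $t_1:\wedge^2U_0\to(V/U)^*$ has dimension $\ge2$, so it contains a nonzero decomposable element $y\wedge z$. Then $\langle u_1,y,z\rangle$ is null. Each case contradicts Proposition 6. ∎

## 5. The trivector vanishes on the kernel bundle

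On $S\times S$, subscripts 1 and 2 denote pullbacks from the two factors.

Let $g\in G_p$ and $x,y\in F_p^*$. By (H2), the linear form $(g\otimes x)(y,-)\in W$ vanishes when $x=y$. It therefore equals $(x\wedge y)\,j(g)$ for a bundle map $j:G\to W\otimes\mathcal O(h)$. If $j(g)=0$, then $g\otimes x$ lies in $G_p\otimes y$ for every $y\neq0$, so $g=0$. Thus $j(G_p)$ is a 4-dimensional space of sections of $F$. By Lemma 2(a) it generates $F$ outside a finite set.

Let $\Sigma\subset S\times S$ be the open set of pairs $p\ne u$ at which $j:G_1\to F_2(h_1)$ is surjective. Its complement has codimension $\ge2$. On $\Sigma$ put
$$B=\ker\big(G_1\to F_2(h_1)\big),\qquad U=\ker(V\otimes\mathcal O\to F_1\otimes F_2).$$
The second map restricts to $j\otimes\mathrm{id}$ on $G_1\otimes F_1^*$, so it is surjective. Hence $B$ has rank 2, $U$ has rank 6, and (2) gives
$$0\to B\otimes F_1^*\to U\to\Omega_S(h)_1\to0,\qquad\det B=\mathcal O(-h_1-h_2).\tag{6}$$

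Let $D\subset S\times S$ be the zero scheme of the determinant of $G_1^*\to\Gamma\otimes\mathcal O\to G_2$. Its points are the pairs $(p,u)$ for which some nonzero section of $G$ vanishes at both $p$ and $u$. The determinant is nonzero by Lemma 2(a), so $D\in|h_1+h_2|$. This divisor is reduced, because every effective class has the form $ah_1+bh_2$ with integers $a,b\ge0$.

The next lemma is a pointwise version of observations of Meng and Han. The use of a syzygy of rank six is Meng's idea [Me, §4].

**Lemma 8.** *At every point of $D\cap\Sigma$ we have $t_1|_U=0$. The map $D\cap\Sigma\to\mathrm{Gr}(6,V)$ given by $U$ has finite fibres.*

*Proof.* Let $0\ne\sigma\in\Gamma$ vanish at $p$ and $u$. By stability of $G$, the section $\sigma$ has finitely many zeros, and $G/\mathcal O\sigma$ is stable with vector $(3,1,3)$. This quotient is not locally free at $p$ or at $u$. So its double dual has vector $(3,1,3+\ell)$ with $\ell\ge2$. By (1), $\ell=2$ and the double dual is some $E=E_{p'}$. Let $f:G\to E$ be the natural map.

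The kernel of the map $\operatorname{Hom}(G,F)\to W$, $\alpha\mapsto\alpha\sigma$, is $\operatorname{Hom}(E,F)\circ f$, which has dimension 4. So the syzygy $\sigma\in V\otimes W$ has rank 6. Write it as $\sum_{i=1}^6q_i\otimes w_i$. The $w_i$ are independent and have the form $\alpha\sigma$, so they vanish at $p$ and $u$.

Differentiating $\sum q_iw_i=0$ at $z\in F_p^*+F_u^*$ gives $\sum q_i(z)w_i=0$. Hence every $q_i$ vanishes on $F_p^*+F_u^*$, and the $q_i$ form a basis of $U$. Therefore
$$U^\perp=\{\alpha:\alpha\sigma=0\}=\operatorname{Hom}(E,F)\circ f.\tag{7}$$

By Serre duality, $U=\{a\in\operatorname{Ext}^2(F,G):f\circ a=0\}$. Applying $\Phi$, we get
$$U=\{a:G'\to F'\mid x'\circ a=0\},\qquad x'=\Phi(f)[2]:F'\to\mathbb C_{p'}.$$
View $x'$ as a nonzero element of $F'^*_{p'}\subset W'^*$. Then $U$ is the annihilator of $G'_{p'}\otimes x'\subset V'$. For $a,b\in U$, the quadric $a*b$ is a sum of products of two linear forms vanishing at $x'$, so it is singular at $x'$. By (H2) for $S'$, it lies in $G'_{p'}\otimes x'$. By (4), $t_1|_U=0$.

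Finally, $U$ determines $\sigma$ up to a scalar. Indeed, suppose $U^\perp$ killed two independent sections. By Lemmas 2(a) and 3, all its nonzero elements would have the same rank 2 kernel, and each would identify the quotient with $F$ outside a finite set. They would be proportional because $F$ is simple, contradicting $\dim U^\perp=4$. Since $\sigma$ has finitely many zeros, the fibres are finite. ∎

**Proposition 9.** *We have $t_1|_U=0$ on all of $\Sigma$.*

*Proof.* Since $D$ is reduced, Lemma 8 and (6) show that $t_1|_U$ is a map
$$\tau:\wedge^3U\to\mathcal O(-D)\cong\det B.$$
Put $P=B\otimes F_1^*$ and $N=\Omega_S(h)_1$. The bundle $\wedge^3U$ has a filtration with successive quotients $\wedge^3P$, $\wedge^2P\otimes N$ and $P\otimes\wedge^2N$. We show that $\tau$ vanishes on each in turn.

*First quotient.* Each fibre of $P$ is a sum of two special pencils, and these are null by Lemma 4. So $\tau$ kills $\wedge^3P$.

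*Second quotient.* We have $\wedge^2P=(S^2B\otimes\det F_1^*)\oplus(\det B\otimes S^2F_1^*)$. The first summand is spanned by the bivectors of special pencils, so it contributes zero. What remains is a map $S^2F_1^*\otimes N\to\mathcal O$. It extends to $S\times S$ by Hartogs' theorem, so it is the pullback of a map on $S$,
$$\theta:\Omega_S\to S^2F(-h)=\mathcal End_0F .$$
Since $F$ is simple, $\mathcal End_0F\cong\wedge^2\mathcal End_0F$ has no nonzero sections. Hence $\wedge^2\theta=0$. If $\theta\neq0$, it therefore factors through a line bundle $\mathcal O(kh)\subset\mathcal End_0F$, necessarily with $k<0$. This contradicts $H^0(T_S)=0$. So $\theta=0$.

*Third quotient.* On $\Sigma\cap(\{p\}\times S)$, the remaining map $P\otimes\wedge^2N\to\det B$ is a pair of sections of $B^*\otimes\det B=B$. This open set is $S$ minus finitely many points, so the sections of $B$ on it form the kernel of $j:G_p\to W$. That kernel is zero. ∎

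## 6. Proof of the Theorem

We use three standard results.

- A smooth 4-dimensional $DV(t)$ is a hyperkähler fourfold of $K3^{[2]}$-type, and its Plücker class has Beauville–Bogomolov square 22 [DV].
- On a fourfold of this type, a line bundle of square $q$ has Euler characteristic $\binom{q/2+3}{2}$ [EGL].
- The nef cone of $S^{[2]}$ is spanned by $h$ and $h-\frac{15}4\delta$ ([BM]; see [DHOV, §§3.1–3.2]). So $L=2h-7\delta$ is ample. Its square is $120-98=22$.

By Corollary 7 and Proposition 9, the map $V\otimes\mathcal O\to Q_4$ defines a rational map $\varphi$ from $S^{[2]}$ to the hyperkähler fourfold $Y=DV(t_1)$.

The image of $\varphi$ has dimension $\ge3$ by Lemma 8, so it is not isotropic for the symplectic form of $Y$. The pullback of that form is thus a nonzero holomorphic 2-form on $S^{[2]}$. Such a form is nondegenerate, so $\varphi$ is dominant.

In Plücker coordinates, $\varphi$ is given by $\wedge^4V\to H^0(L)$. Let $R\ge0$ be the fixed divisor of this linear system. Pullback gives an injection of graded rings
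$$\bigoplus_{k\ge0}H^0(Y,\mathcal O(k))\hookrightarrow\bigoplus_{k\ge0}H^0\big(S^{[2]},k(L-R)\big)\subset\bigoplus_{k\ge0}H^0(S^{[2]},kL).$$
By Kodaira vanishing, both outer rings have dimension $\binom{11k^2+3}{2}$ in each degree $k\ge1$. So the three rings are equal. Since $L$ is ample, $R=0$. Taking Proj shows that $\varphi$ is an isomorphism.

Let $Q$ be the tautological quotient bundle on $Y$. The map $V\otimes\mathcal O\to Q_4$ factors through $\varphi^*Q$, because it does so on a dense open set. The induced map $\varphi^*Q\to Q_4$ is generically an isomorphism, and both bundles have determinant $L$. So it is an isomorphism. Hence $V$ generates $Q_4$, and the induced morphism is the isomorphism $\varphi:S^{[2]}\to DV(t_1)$. ∎

## 7. A complement

The same tools give a short proof of the companion result [Me, Theorem 1.2], which was not needed above. The existence of an abstract isomorphism is due to van Geemen and Kapustka [GK].

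By Lemma 2(c), $\Phi(\mathcal O_S)=E_8'[-2]$ for a simple rigid bundle $E'_8$ of rank 8. Its vector $(8,k,s)$ satisfies $8s=15k^2+1$ and $40+3s-30k=1$. So $E_8'$ is stable with vector $(8,3,17)$.

**Proposition 10.** *Let $I_Z^\vee$ be the derived dual of the ideal sheaf of $Z\in S^{[2]}$. Then $Z\mapsto K_Z=\Phi(I_Z^\vee)[2]$ is an isomorphism $S^{[2]}\to M_{S'}(2,h',7)$, and there is an exact sequence $0\to\Phi(\mathcal O_Z)\to E_8'\to K_Z\to0$.*

*Proof.* Since $\mathcal O_Z^\vee\cong\mathcal O_Z[-2]$, dualizing $I_Z\to\mathcal O_S\to\mathcal O_Z$ and applying $\Phi[2]$ gives a triangle $\Phi(\mathcal O_Z)\xrightarrow{e}E'_8\to K_Z$. The source of $e$ is an extension of two bundles of the form $E'_p$. No fraction with denominator $\le6$ lies strictly between $1/3$ and $3/8$. So the image of $e$, if nonzero, has slope $1/3$, and so does its saturation.

If $\ker e\ne0$, it has slope $1/3$ and so contains some $E'_p$. Applying $\Phi^{-1}$ and dualizing, we would get a nonzero map $\mathcal O_Z\to\mathbb C_p$ whose composite with $\mathcal O_S\to\mathcal O_Z$ is zero. This is absurd, so $e$ is injective. Its image is a bundle of the same degree as its saturation, so it is saturated.

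Thus $K_Z$ is a torsion-free quotient of $E_8'$ with vector $(2,1,7)$. It is stable, because its nonzero torsion-free quotients have positive degree. The construction works in families, and the resulting morphism is injective because $\Phi$ is an equivalence. An injective morphism between smooth irreducible projective fourfolds is an isomorphism. ∎
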